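\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divop}{div}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\step}[2]{\smallskip\noindent$\bullet$ \textit{Step #1}: #2}

\title[Generic clustering for mean-field self-attention]{On the trend to a single cluster for mean-field self-attention at every temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B40, 35Q70, 34D06, 37D10, 68T07}
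\keywords{Self-attention, transformers, clustering, entropy production, sliding norms, Ax--Schanuel theorem}

\begin{document}

\begin{abstract}
We study the mean-field self-attention equation on the circle, with or without softmax normalization. For every inverse temperature $\beta>0$, we prove that a generic initial density converges to a Dirac mass, and we find the optimal exponential rate. The good densities form an open and dense set in $L^p$ and in $C^k$, and an arbitrarily small random deformation of any bounded density is almost surely good. Earlier mean-field results required $\beta$ to lie below a threshold depending on the datum. As a consequence, $N$ tokens sampled from a good density concentrate in a time independent of $N$. The proof has four parts: 1) A finiteness theorem for equilibria with prescribed masses, valid in every dimension and based on a transcendence theorem of J. Ax; 2) An entropy production argument showing that every solution converges up to rotations; 3) An extension of the sliding norms of J. Morales and D. Poyato to the difference of two solutions; 4) A system of differential inequalities which replaces the center-stable manifold theorem.
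\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent This paper concerns the long-time behavior of the mean-field self-attention equation. The equation describes how a large family of tokens moves through the layers of an idealized transformer \cite{SABP,GLPR}. It depends on an inverse temperature $\beta$, and at $\beta=0$ it reduces to the Kuramoto model with identical oscillators.

A finite family of tokens is known to collapse to one point, for every $\beta>0$ and almost every initial configuration. We ask whether this remains true for a continuum of tokens, and we answer affirmatively on the circle.

Two obstacles stand in the way. First, the finite-dimensional proof obtains convergence from the inequality of \L ojasiewicz. For densities, the masses of the limiting clusters are not known in advance, and the critical values of the energy fill intervals. Second, that proof excludes unstable limits by the center-stable manifold theorem. A positive density keeps some mass near every repelling point of the velocity field, and this mass may be stretched faster than the unstable mode grows.

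We begin with the model and its equilibria, then review earlier work and state the results.

\subsection{The self-attention model}
Fix $d\ge2$, $\beta>0$ and $\kappa\in\{0,1\}$. For a probability measure $\mu$ on $\Sp$, set
\[
V[\mu](x)=\int e^{\beta x\cdot y}\,d\mu(y),\qquad
v[\mu]=\frac{\nabla V[\mu]}{\beta\,V[\mu]^{\kappa}},
\]
where $\nabla$ is the gradient on the sphere. The choice $\kappa=1$ is softmax attention and $\kappa=0$ is its unnormalized version. The tokens obey
\begin{equation}\label{particles}
\dot x_i=v[\mu^N_t](x_i),\qquad \mu^N_t=\frac1N\sum_{j=1}^N\delta_{x_j(t)},
\end{equation}
and the mean-field equation, of which $\mu^N_t$ is a solution, is
\begin{equation}\label{SA}
\partial_t\mu_t+\divop\big(v[\mu_t]\mu_t\big)=0 .
\end{equation}
All derivatives of $v[\mu]$ are bounded uniformly in $\mu$, and are Lipschitz in $\mu$ for the Wasserstein distance $W_1$. Hence \eqref{SA} has a unique solution, which is transported by the characteristic flow, and any two solutions satisfy \cite{Do}
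\begin{equation}\label{dob}
W_1(\mu_t,\tilde\mu_t)\le Ce^{Lt}W_1(\mu_0,\tilde\mu_0).
\end{equation}
If $\mu_0$ has a density $f_0\in L^p$, then $\mu_t$ has a density $f_t$ with $\|f_t\|_p\le e^{Lt}\|f_0\|_p$. When $d=2$ we identify the circle with $\T=\R/2\pi\mathbb Z$.

\subsection{The gradient flow structure and the equilibria}
Define the energy and the dissipation by
\[
\E(\mu)=\iint\big(e^\beta-e^{\beta x\cdot y}\big)\,d\mu(x)\,d\mu(y),\qquad \I(\mu)=\int|v[\mu]|^2\,d\mu .
\]
The energy is comparable to $\iint\dist(x,y)^2\,d\mu\,d\mu$, so it vanishes exactly at Dirac masses. Along \eqref{SA},
\begin{equation}\label{diss}
\frac{d}{dt}\E(\mu_t)=-2\beta\int V[\mu_t]^\kappa\,|v[\mu_t]|^2\,d\mu_t\le-2\beta e^{-\beta}\,\I(\mu_t).
\end{equation}
We call $\nu$ an \emph{equilibrium} if $\nabla V[\nu]=0$ on $\supp\nu$.

On $\T$, all Fourier coefficients of $e^{\beta\cos x}$ are positive. Therefore the uniform measure is the only maximizer of $\E$ and the only measure with constant potential. Since $V[\nu]$ is analytic, every other equilibrium on $\T$ has finite support, as in \cite{FR}. These equilibria are abundant: two antipodal atoms with arbitrary masses always form one.

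\subsection{Statement of the problem and main results}
For \eqref{particles} with $d\ge3$, almost every initial configuration converges to a single point \cite{MTG,CRMB,GLPR}. The circle proved harder. There the same statement was obtained for $\beta\le1$ in \cite{CRMB}, and for all $\beta>0$ by Y. Polyanskiy, P. Rigollet and A. Yao \cite{PRY}. These theorems say nothing about densities, and they do not control the clustering time as $N\to\infty$. Several clusters can in fact coexist for very long times \cite{GKPR,BPA}.

For densities, the case $\beta=0$ is well understood \cite{BCM,FL}. J. Morales and D. Poyato \cite{MP}, building on \cite{HKMP}, obtained rates for the Kuramoto--Sakaguchi equation by estimating norms of the solution on sets carried by the flow. The work closest to ours is that of S. Chen, Z. Lin, Y. Polyanskiy and P. Rigollet \cite{CLPR}, who adapted this method to \eqref{SA} in every dimension. They prove exponential convergence to a Dirac mass for $L^2$ densities with nonzero mean, provided $\beta$ is below a threshold depending on the density. They also exhibit a density on the circle with nonzero mean which, for a large $\beta$, converges to two clusters. The recent works \cite{CLP,MR} treat, respectively, the Kuramoto model on the sphere and the model with noise. We know of no result on typical densities for \eqref{SA} at a given $\beta>0$.

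Some data must be excluded at every temperature, since a $\pi$-periodic density stays $\pi$-periodic. To express ``almost every'', fix numbers $\varepsilon_k>0$ with $\sum_k k\varepsilon_k\le\frac14$, as small as we please, and let
\begin{equation}\label{xi}
\xi(x)=\sum_{k\ge1}\varepsilon_k(a_k\cos kx+b_k\sin kx),
\end{equation}
where the $a_k,b_k$ are independent and uniform in $[-1,1]$. Then $\|\xi'\|_\infty\le\frac12$, so $\mathrm{id}+\xi$ is a diffeomorphism of $\T$. Set
\[
\lambda_\pm=e^{\pm(1-\kappa)\beta}.
\]

\begin{theorem}\label{main}
Let $d=2$, $\beta>0$ and $\kappa\in\{0,1\}$.
\begin{enumerate}
\item Let $f_0$ be any bounded probability density. Almost surely, the solution of \eqref{SA} with initial datum $(\mathrm{id}+\xi)_\#f_0$ converges to a Dirac mass $\delta_{\phi_\infty}$, and for every $\lambda<\lambda_-$ there is a finite random constant $C$ such that
\[
W_1(\mu_t,\delta_{\phi_\infty})\le Ce^{-\lambda t}\quad\text{for all }t\ge0 .
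\]
If $\inf f_0>0$, then $t^{-1}\log W_1(\mu_t,\delta_{\phi_\infty})\to-\lambda_-$.
\item The densities whose solution converges exponentially to a Dirac mass form an open and dense subset of the probability densities in $L^p(\T)$, $1<p<\infty$, and in $C^k(\T)$, $0\le k\le\infty$.
\end{enumerate}
\end{theorem}

\noindent For softmax attention the exponent is $\lambda_-=1$ at every temperature. The theorem has the following consequence for tokens.

\begin{corollary}\label{cor-particles}
Let $f_0$ belong to one of the open and dense sets of Theorem \ref{main}. There are $C,c,\lambda>0$, independent of $N$, with the following property. If the initial data of \eqref{particles} are independent with law $f_0$, then with probability at least $1-2e^{-2\sqrt N}$,
\[
\frac1{N^2}\sum_{i,j=1}^N\dist\big(x_i(t),x_j(t)\big)^2\le C\max\{e^{-\lambda t},N^{-c}\}\quad\text{for all }t\ge0 .
\]
\end{corollary}

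\noindent Two intermediate results are of interest in themselves. The first needs neither regularity nor genericity of the datum.

\begin{theorem}\label{conv}
Let $d=2$ and let $\mu_0$ be any probability measure other than the uniform one. Then $\mu_t$, rotated by the angle $-\int_0^t\int v[\mu_s]\,d\mu_s\,ds$, converges in $W_1$ to a finitely supported equilibrium. When $\kappa=0$ this angle is zero.
\end{theorem}

\noindent The second is an analogue, for the attention kernel, of the finiteness problem for central configurations in celestial mechanics.

\begin{theorem}\label{finite}
Let $d\ge2$, $\beta>0$ and $m_1,\dots,m_n>0$. The critical points of
\[
H(x)=\sum_{i<j}m_im_je^{\beta x_i\cdot x_j},\qquad x\in(\Sp)^n,
\]
have only finitely many Gram matrices $(x_i\cdot x_j)_{i,j}$.
\end{theorem}

\begin{remark}
We do not prove Theorems \ref{main} and \ref{conv} for $d\ge3$, where equilibria may have infinite support. In those dimensions we obtain genericity only in the weak topology (Corollary \ref{cor-weak}). The constants $C$ above are not explicit.
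\end{remark}

\subsection{Ingredients}
The proofs rest on the following tools.
\begin{itemize}
\item[-] The sliding norms of \cite[Section 4]{MP}: on a set that stays where the flow expands, the norms of the density decay exponentially. This is the central idea that we borrow. The new use we make of it is to compare two solutions (Section 5).
\item[-] The functional transcendence theorem of J. Ax \cite{Ax}, together with curve selection (Section 3). To the best of our recollection, these two tools have also been used to show that a finite isotropic Gaussian mixture has finitely many modes. We claim no novelty for their combination.
\item[-] The instability of equilibria with several atoms, found in \cite{PRY}. We need it for arbitrary masses, and Section 4 gives a short proof which follows their third-derivative argument.
\item[-] Invariant cones, as in the classical theory of invariant manifolds, and a Fubini argument in the spirit of prevalence \cite{HSY}.
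\end{itemize}

\section{Strategy}

\noindent We outline the proof of Theorem \ref{main} and fix notation. Throughout, $C$ denotes a constant which may change from line to line.

\subsection{The centered equation}
On $\T$, put $b[\mu]=v[\mu]-\int v[\mu]\,d\mu$. The rotated solution of Theorem \ref{conv} solves
\begin{equation}\label{cent}
\partial_t\mu_t+\partial_x\big(b[\mu_t]\mu_t\big)=0 .
\end{equation}
It has the same energy and dissipation as the original solution, and
\begin{equation}\label{bprop}
\int b[\mu]\,d\mu=0,\qquad\int b[\mu]^2\,d\mu\le\I(\mu).
\end{equation}
If $\kappa=0$, then $b=v$ because $\sin x\,e^{\beta\cos x}$ is odd. At an equilibrium $\nu$ we write $b_\nu=b[\nu]=v[\nu]$.

Since $b[\mu]$ is a smooth function of integrals of smooth kernels against $\mu$, there is a kernel $K[\mu](x,y)$ such that
\begin{equation}\label{flat}
b[\mu](x)-b[\tilde\mu](x)=\int_0^1\!\!\int K[\tau\mu+(1-\tau)\tilde\mu](x,y)\,d(\mu-\tilde\mu)(y)\,d\tau .
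\end{equation}
The map $\mu\mapsto K[\mu]$ is Lipschitz from $W_1$ to $C^2(\T^2)$.

\subsection{Entropy production and convergence}
Near an equilibrium, mass can pass from one cluster to another only by crossing a region where the velocity is bounded away from zero. The amount that crosses is therefore controlled by $\int\I\,dt$, which is finite. At late times the masses of the clusters are frozen, and Theorem \ref{finite} then leaves no room for the solution to drift. This gives Theorem \ref{conv}.

\subsection{Sliding norms}
Near a zero of $b_\nu$ with $b_\nu'>0$, the density decays exponentially. We use this three times. It shows that limits of bounded densities have no atoms at such zeros. It controls the antipodal mass in the final stage of the convergence. Finally, it shows that the uniform distance between the distribution functions of two solutions barely grows near such zeros, however strong the expansion is.

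\subsection{The system}
Let two solutions stay within distance $r^2$ of an equilibrium with $n\ge2$ atoms. We describe their difference by three quantities. The vector $u\in\R^n$ records the relative displacements of the clusters. The number $S$ is the uniform distance just mentioned, and $R$ is a weighted norm of what remains. We shall prove that
\begin{align}
|\dot u-Bu|&\le C(R+r^2|u|),\label{sysu}\\
\dot R&\le\gamma R+CS+Cr(|u|+R),\label{sysR}\\
\dot S&\le Cr^2(|u|+R),\label{sysS}
\end{align}
where the matrix $B$ has a positive eigenvalue much larger than $\gamma$. For small $r$ this system has an expanding invariant cone. Two solutions that stay near the equilibrium forever can never differ by an element of the cone, and this confines their initial data to a null set.

\section{Rigidity of equilibria and convergence}

\subsection{Finiteness of equilibria with prescribed masses}
We use the following result.

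\begin{theorem}[Ax {\cite[Theorem 3]{Ax}}]\label{ax}
Let $\mathbb F$ be a field of characteristic zero, and let $\Delta$ be a set of derivations of $\mathbb F$ whose common kernel is $\mathbb F_0$. Let $y_1,\dots,y_\ell,z_1,\dots,z_\ell$ be nonzero elements of $\mathbb F$ with $\delta y_j=\delta z_j/z_j$ for all $\delta\in\Delta$ and all $j$. If the $y_j$ are linearly independent over $\mathbb Q$ modulo $\mathbb F_0$, then
\[
\operatorname{trdeg}_{\mathbb F_0}\mathbb F_0(y,z)\ge\ell+\operatorname{rank}(\delta y_j)_{\delta\in\Delta,\;j\le\ell}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{finite}]
Suppose there are infinitely many Gram matrices. By compactness, some critical point $x^0$ is a limit of critical points whose Gram matrices differ from that of $x^0$. The curve selection lemma for semianalytic sets \cite{Lo} gives an analytic arc $s\mapsto x(s)$ of critical points, with $x(0)=x^0$, along which the Gram matrix is not constant.

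Let $\mathbb M$ be the field of germs at $s=0$ of real meromorphic functions. For $\alpha=(i,j)$ with $i<j$, put
\[
c_\alpha=m_im_j,\qquad p_\alpha=\beta x_i\cdot x_j\in\mathbb M,\qquad w_\alpha=e^{p_\alpha}\in\mathbb M .
\]
The classes of the $p_\alpha$ in $\mathbb M/\R$ generate a free abelian group of rank $\ell\ge1$. Choose analytic germs $y_1,\dots,y_\ell$ representing a basis, and let $z_j=e^{y_j}$. There are integers $q_{\alpha j}$ such that $p_\alpha-\sum_jq_{\alpha j}y_j$ is constant. In particular $p_\alpha$ and $w_\alpha$ belong to $\mathbb F=\R(y,z)$. Define
\[
A_j=\sum_\alpha c_\alpha w_\alpha q_{\alpha j}\in\mathbb F .
\]

\step{1}{Every $\R$-linear derivation $\delta$ of $\mathbb F$ satisfies}
\begin{equation}\label{rel}
\sum_jA_j\Big(\frac{\delta z_j}{z_j}-\delta y_j\Big)=0 .
\end{equation}
The function $H$ is constant along an arc of critical points, so $\sum_\alpha c_\alpha\,\delta w_\alpha=0$. Next, extend $\delta$ to the field generated over $\mathbb F$ by the coordinates of the $x_i$, which is possible in characteristic zero. From $|x_i|^2=1$ we get $x_i\cdot\delta x_i=0$. Criticality says that $\sum_{j\ne i}m_je^{\beta x_i\cdot x_j}x_j$ is a multiple of $x_i$. Therefore
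\[
\sum_\alpha c_\alpha w_\alpha\,\delta p_\alpha=\beta\sum_im_i\,\delta x_i\cdot\sum_{j\ne i}m_je^{\beta x_i\cdot x_j}x_j=0 .
\]
Subtracting the two identities gives $\sum_\alpha c_\alpha w_\alpha(\delta w_\alpha/w_\alpha-\delta p_\alpha)=0$, which is \eqref{rel}.

\step{2}{All the $A_j$ vanish.}
Let $h=\operatorname{trdeg}_\R\mathbb F$. The $\R$-linear derivations of $\mathbb F$ form an $\mathbb F$-vector space of dimension $h$. Let $\Delta$ be the subspace defined by the $\ell$ linear equations $\delta z_j/z_j=\delta y_j$. If some $A_j\ne0$, these equations are dependent by \eqref{rel}, so $\dim\Delta\ge h-\ell+1$. An element of $\Delta$ is determined by its values on the $y_j$. Thus the rank in Theorem \ref{ax} equals $\dim\Delta$.

The derivation $d/ds:\mathbb F\to\mathbb M$ is an $\mathbb M$-linear combination of derivations of $\mathbb F$, and it solves the equations defining $\Delta$. Hence it is an $\mathbb M$-linear combination of elements of $\Delta$, and the common kernel of $\Delta$ is $\R$. Theorem \ref{ax} now gives $h\ge\ell+\dim\Delta\ge h+1$, which is impossible.

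\step{3}{Conclusion.}
For small $s$ and $s'$, Step 2 gives
\[
\sum_\alpha c_\alpha e^{p_\alpha(s)}\big(p_\alpha(s')-p_\alpha(s)\big)=\sum_jA_j(s)\big(y_j(s')-y_j(s)\big)=0 .
\]
Exchanging $s$ and $s'$ and adding, we obtain
\[
\sum_\alpha c_\alpha\big(e^{p_\alpha(s')}-e^{p_\alpha(s)}\big)\big(p_\alpha(s')-p_\alpha(s)\big)=0 .
\]
Every term is nonnegative, so every $p_\alpha$ is constant. This contradicts the choice of the arc.
\end{proof}

\subsection{Proof of Theorem \ref{conv}}
Let $\mu_t$ solve \eqref{cent}, and let $\Omega$ be the compact set of its limit points as $t\to\infty$.

\step{1}{Choice of a limit point.}
By \eqref{diss}, $\I(\mu_t)$ is integrable on $[0,\infty)$. It is also Lipschitz in $t$, so it tends to zero, and $\Omega$ consists of equilibria. The uniform measure is not in $\Omega$, because $\E(\mu_t)\le\E(\mu_0)<\max\E$.

For $\sigma\in\Omega$, the derivative $V[\sigma]'$ is thus a nonzero entire function. It depends continuously on $\sigma$, uniformly on compact subsets of $\mathbb C$. By Hurwitz's theorem and compactness, its number of zeros in $\T$ is bounded on $\Omega$. Choose
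\[
\nu=\sum_{i=1}^nm_i\delta_{x_i}\in\Omega
\]
with the largest possible number $n$ of atoms.

\step{2}{Quantities controlled by the entropy production.}
Let $Z$ be the finite set of zeros of $b_\nu$. Take $\rho>0$ such that the arcs $[z-2\rho,z+2\rho]$, $z\in Z$, are disjoint. Let $\chi_z$ be a smooth function supported in the arc around $z$ and equal to $1$ on $[z-\rho,z+\rho]$. Put $\Psi(x)=\sum_z(x-z)\chi_z(x)$.

Let $\psi$ be $\Psi$ or one of the $\chi_z$. There is a constant $c\in\{0,1\}$ such that $\psi'=c$ within distance $\rho$ of $Z$. Away from that neighborhood, $|b[\mu]|$ is bounded below whenever $W_1(\mu,\nu)\le\varepsilon_0$, for a small $\varepsilon_0$. As long as $W_1(\mu_t,\nu)\le\varepsilon_0$, \eqref{bprop} therefore gives
\begin{equation}\label{frozen}
\Big|\frac d{dt}\int\psi\,d\mu_t\Big|=\Big|\int(\psi'-c)\,b[\mu_t]\,d\mu_t\Big|\le C\,\I(\mu_t).
\end{equation}

\step{3}{The solution cannot leave.}
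Suppose $\mu_t$ does not converge to $\nu$. For every small $\varepsilon>0$ there are then times $t_k<t_k'$, with $t_k\to\infty$, such that $\mu_{t_k}\to\nu$, $W_1(\mu_t,\nu)\le\varepsilon$ on $[t_k,t_k']$, and $W_1(\mu_{t_k'},\nu)=\varepsilon$. Let $\nu^\varepsilon\in\Omega$ be a limit point of $\mu_{t_k'}$. Integrating \eqref{frozen} over $[t_k,t_k']$ yields
\[
W_1(\nu^\varepsilon,\nu)=\varepsilon,\qquad\int\chi_{x_i}\,d\nu^\varepsilon=m_i,\qquad\int\Psi\,d\nu^\varepsilon=\int\Psi\,d\nu=0 .
\]
For small $\varepsilon$, the measure $\nu^\varepsilon$ charges each arc $[x_i-\rho,x_i+\rho]$. It has at most $n$ atoms, so $\nu^\varepsilon=\sum_im_i\delta_{x_i^\varepsilon}$, and $x_i^\varepsilon\to x_i$ as $\varepsilon\to0$.

By Theorem \ref{finite}, $\cos(x_i^\varepsilon-x_j^\varepsilon)=\cos(x_i-x_j)$ for small $\varepsilon$. Hence the small number $x_i^\varepsilon-x_i$ does not depend on $i$. It equals $\int\Psi\,d\nu^\varepsilon=0$. Thus $\nu^\varepsilon=\nu$, a contradiction. \qed

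\section{Instability of equilibria and sliding norms}

\subsection{Equilibria with several clusters}
Set $J(\theta)=\sin\theta\,e^{\beta(\cos\theta-1)}$. On $\T$ we have $v[\mu]=-e^\beta V[\mu]^{-\kappa}\,J*\mu$.

\begin{lemma}[\textbf{Instability}]\label{saddle}
Let $\nu=\sum_{i=1}^nm_i\delta_{x_i}$ be an equilibrium on $\T$ with $n\ge2$ distinct atoms. Then the quadratic form
\[
\mathcal Q(u)=\sum_{i,j}m_im_jJ'(x_i-x_j)(u_i-u_j)^2,\qquad u\in\R^n,
\]
takes a negative value.
\end{lemma}

\begin{proof}
Assume that $\mathcal Q\ge0$. Define $\tau\in(0,\pi)$ by $\tan^2(\tau/2)=3/(8\beta)$.

\step{1}{Every gap between consecutive atoms is shorter than $\tau$.}
Let $\theta\in[\tau,\pi)$ and $t=\tan(\theta/2)$. Then
\[
(1+t^2)^2\Big(\beta\sin^2\theta-\cos\theta-\frac{\sin\theta}\pi\Big)=4\beta t^2-1+t^4-\frac2\pi(t+t^3)\ge0 .
\]
Here we used $4\beta t^2\ge\frac32$ and $\frac2\pi<\frac23$, together with $t\le\frac12t^4+\frac35$ and $t^3\le t^4+\frac19$. It follows that
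\begin{equation}\label{dil}
\ell J'(\ell)-J(\ell)=\big[\ell(\cos\ell-\beta\sin^2\ell)-\sin\ell\big]e^{\beta(\cos\ell-1)}<0\quad\text{for }0<\ell\le2\pi-\tau .
\end{equation}
Indeed, for $\ell\le\pi$ we have $\ell\cos\ell<\sin\ell$. For $\ell=2\pi-\theta>\pi$, the bracket is at most $(1-\ell/\pi)\sin\theta<0$.

If some gap has length at least $\tau$, lift the atoms to an interval of $\R$ of length at most $2\pi-\tau$, and let $\ell_{ij}=|x_i-x_j|$. Multiplying the equilibrium equations $\sum_jm_jJ(x_i-x_j)=0$ by $m_ix_i$ and summing gives $\sum_{i,j}m_im_j\ell_{ij}J(\ell_{ij})=0$. By \eqref{dil},
\[
\mathcal Q(x)=\sum_{i,j}m_im_j\ell_{ij}\big(\ell_{ij}J'(\ell_{ij})-J(\ell_{ij})\big)<0,
\]
contrary to our assumption.

\step{2}{A lower bound for $G=J'''+J'$.}
Let $\varphi=J*\nu$, so that $\varphi(x_i)=0$. Testing $\mathcal Q$ on the $i$-th basis vector gives $\varphi'(x_i)\ge m_iJ'(0)=m_i$. On a gap $[x_i,x_{i+1}]$ of length $\ell$ and midpoint $\bar x$, put $\psi(x)=\cos(x-\bar x)-\cos(\ell/2)$. Two integrations by parts give
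\[
\int_{x_i}^{x_{i+1}}\psi\,(\varphi'''+\varphi')=\sin(\ell/2)\big(\varphi'(x_i)+\varphi'(x_{i+1})\big).
\]
Since $0\le\psi\le1-\cos(\ell/2)$, the integral of $(\varphi'''+\varphi')_+$ over the gap is at least $\cot(\ell/4)(m_i+m_{i+1})$. We sum over the gaps and use Step 1 and $\varphi'''+\varphi'=G*\nu$. This yields
\begin{equation}\label{low}
\int_\T G_+\ge2\cot(\tau/4)\ge4\cot(\tau/2)=4\sqrt{8\beta/3}>6.5\sqrt\beta .
\end{equation}

\step{3}{An upper bound.}
Write $c=\cos\theta$ and $s=\sin\theta$, with $\theta\in[0,\pi]$. Direct differentiation gives
\[
g:=J''+J=\beta s(\beta s^2-3c)e^{\beta(c-1)},\qquad
G=g'=\beta\big[3+3c^2-(\beta s^2-3c)^2\big]e^{\beta(c-1)} .
\]
Thus $G>0$ exactly when
\[
3c-\sqrt{3+3c^2}<\beta(1-c^2)<3c+\sqrt{3+3c^2}.
\]
The left inequality holds for $c\le0$, and on $[0,1]$ it compares an increasing function with a decreasing one. The right inequality says that a convex function of $c$, negative at $c=-1$, is positive. Each of them therefore defines an interval in $[-1,1]$. So $\{G>0\}\cap[0,\pi]$ is an interval. Since $G$ is even,
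\[
\int_\T G_+\le2\big(\max_{[0,\pi]}g-\min_{[0,\pi]}g\big).
\]
Let $y=\sqrt{2\beta(1-c)}$, so that $\sqrt\beta\,s\le y$. Then $-g\le3\sqrt\beta\,ye^{-y^2/2}\le1.82\sqrt\beta$. If $c\ge0$, then $g\le\sqrt\beta\,y^3e^{-y^2/2}\le1.16\sqrt\beta$. If $c<0$, then $g\le(\beta^2+\frac32\beta)e^{-\beta}\le(0.41+0.65)\sqrt\beta$. Hence $\int_\T G_+\le6\sqrt\beta$, which contradicts \eqref{low}.
\end{proof}

\noindent Let $B$ be the Jacobian at $(x_1,\dots,x_n)$ of the map $y\mapsto\big(b[\sum_jm_j\delta_{y_j}](y_i)\big)_i$. By \eqref{flat},
\begin{equation}\label{B}
B_{ij}=b_\nu'(x_i)\delta_{ij}+m_j\,\partial_yK[\nu](x_i,x_j).
\end{equation}

\begin{corollary}\label{spec}
Under the hypotheses of Lemma \ref{saddle}, the eigenvalues of $B$ are real and at least one is positive.
\end{corollary}

\begin{proof}
With $v$ in place of $b$, the Jacobian is given by
\[
(B^0u)_i=-e^\beta V[\nu](x_i)^{-\kappa}\sum_jm_jJ'(x_i-x_j)(u_i-u_j).
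\]
This matrix is self-adjoint for the weights $m_iV[\nu](x_i)^\kappa$, and its quadratic form is $-\frac12e^\beta\mathcal Q$. So it has real eigenvalues, one of which is positive. Now $Bu=B^0u-\big(\sum_im_i(B^0u)_i\big)\mathbf 1$, where $\mathbf 1=(1,\dots,1)$. Both matrices annihilate $\mathbf 1$ and induce the same map on $\R^n/\R\mathbf 1$. Hence they have the same eigenvalues.
\end{proof}

\subsection{Sliding norms near repelling zeros}
Let $\nu$ be a finitely supported equilibrium on $\T$. Denote by $Z$ the finite set of zeros of $b_\nu$, and let $Z_+=\{z\in Z:b_\nu'(z)>0\}$. Choose $\rho>0$ so small that the arcs $[z-2\rho,z+2\rho]$, $z\in Z$, are disjoint and $b_\nu'>0$ on those with $z\in Z_+$. Put
\[
U=\bigcup_{z\in Z_+}[z-\rho,z+\rho],\qquad U'=\bigcup_{z\in Z_+}[z-2\rho,z+2\rho].
\]

\begin{lemma}[\textbf{Sliding norms}]\label{slide}
There are $a,\varepsilon>0$ with the following property. Let $\mu_t$ solve \eqref{cent} with bounded density $f_t$, and suppose $W_1(\mu_t,\nu)<\varepsilon$ on $[T,T']$. Then $U$ and $U'$ are invariant under the backward characteristic flow on $[T,T']$, and
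\begin{equation}\label{decay}
\|f_t\|_{L^\infty(U')}\le e^{-a(t-T)}\|f_T\|_\infty\quad\text{for }t\in[T,T'].
\end{equation}
In particular, if $\nu$ is the limit of a solution with bounded density, then $b_\nu'\le0$ on $\supp\nu$.
\end{lemma}

\begin{proof}
For small $\varepsilon$, the field $b[\mu_t]$ points strictly outward at the endpoints of the arcs of $U$ and $U'$, and $\partial_xb[\mu_t]\ge a>0$ on $U'$. The first property gives the invariance. Along a characteristic, the density is multiplied by $\exp(-\int\partial_xb\,dt)$, which gives \eqref{decay}. If $\mu_t\to\nu$, then \eqref{decay} shows that $\nu$ does not charge the interior of $U'$.
\end{proof}

\subsection{Emergence of a single cluster}
The next result holds in every dimension. It is the antipodal estimate of \cite{MP,CLPR}, with the smallness of $\beta$ replaced by the smallness of the energy.

\begin{proposition}\label{local}
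There is $\E_*=\E_*(d,\beta,\kappa)>0$ with the following property. Let $\mu_t$ solve \eqref{SA} with initial density $f_0\in L^p$, $1<p\le\infty$, and suppose that $\E(\mu_t)<\E_*$ for some $t$. Then there is $\phi_\infty\in\Sp$ such that $W_1(\mu_t,\delta_{\phi_\infty})\le C_\lambda e^{-\lambda t}$ for every
\[
\lambda<\lambda_p:=\min\big\{\lambda_+,\ (1-\tfrac1p)(d-1)\lambda_-\big\}.
\]
If $d=2$ and $\inf f_0>0$, then also $\liminf_{t\to\infty}t^{-1}\log W_1(\mu_t,\delta_{\phi_\infty})\ge-\lambda_-$.
\end{proposition}

\begin{proof}
\step{1}{Invariant caps.}
When $\E$ is small, let $\phi(t)$ be the direction of the mean of $\mu_t$. Then $W_1(\mu_t,\delta_\phi)\le C\sqrt\E$. Consequently $|\dot\phi|\le C\sqrt\E$, and $v[\mu_t]$ is within $C\sqrt\E$, in $C^1$, of
\[
v[\delta_\phi](x)=e^{(1-\kappa)\beta x\cdot\phi}\big(\phi-(x\cdot\phi)x\big).
\]
The derivative of this field is $-\lambda_+\mathrm{Id}$ at $\phi$ and $\lambda_-\mathrm{Id}$ at $-\phi$. Let $L^\pm(t)$ be the closed caps of radius $\rho$ around $\pm\phi(t)$. Given $\eta\in(0,1)$, we can choose first $\rho$ and then $\E_\eta>0$ so that the following hold whenever $\E(\mu_t)<\E_\eta$:
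\begin{itemize}
\item[(a)] on $L^+(t)$, the symmetric part of $\nabla v[\mu_t]$ is at most $-(1-\eta)\lambda_+$;
\item[(b)] on $L^-(t)$, we have $|\divop v[\mu_t]-(d-1)\lambda_-|\le\eta(d-1)\lambda_-$;
\item[(c)] outside the interiors of both caps, characteristics satisfy $\frac d{dt}(x\cdot\phi)\ge\frac12\lambda_-\sin^2\rho$.
\end{itemize}
Suppose $\E(\mu_T)<\E_\eta$. By \eqref{diss}, properties (a)--(c) hold for all $t\ge T$. By (c), $L^+$ is forward invariant and $L^-$ is backward invariant. Moreover, a characteristic that leaves $L^-$ enters $L^+$ within a fixed time.

\step{2}{Decay.}
Let $\sigma(x)\in[T,\infty]$ be the time at which the characteristic issued from $x$ at time $T$ leaves $L^-$. We set $\sigma(x)=T$ if $x\notin L^-(T)$. By (b), the set $\{\sigma>t\}$ has volume at most $Ce^{-(1-\eta)(d-1)\lambda_-t}$. H\"older's inequality gives
\[
\mu_T(\sigma>t)\le C\|f_T\|_p\,e^{-(1-\eta)\lambda_pt}.
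\]
Fix $0<\lambda<(1-\eta)\lambda_p$, so that $\int e^{\lambda\sigma}d\mu_T<\infty$. By (a) and the convexity of $L^+$, the characteristics issued from $x$ and $y$ are at distance at most $Ce^{-\lambda t}(e^{\lambda\sigma(x)}+e^{\lambda\sigma(y)})$ at time $t$. Therefore
\[
\int|v[\mu_t]|\,d\mu_t\le C\iint\dist(x,y)\,d\mu_t\,d\mu_t\le Ce^{-\lambda t}.
\]
It follows that $\mu_t$ converges in $W_1$ to a Dirac mass at rate $\lambda$.

\step{3}{The exponent.}
Take $\E_*=\E_{1/2}$. Step 2 shows that $\E(\mu_t)\to0$, so we may repeat it with any $\eta$. This gives the upper bound. If $d=2$, then by (b) the preimage of $L^-(t)$ at time $T$ has length at least $2\rho e^{-(1+\eta)\lambda_-(t-T)}$. When $\inf f_0>0$ we have $\inf f_T>0$, and so $\mu_t(L^-(t))\ge ce^{-(1+\eta)\lambda_-t}$. Since $L^-(t)$ stays away from $\phi_\infty$, the lower bound follows.
\end{proof}

\section{Generic escape via differential inequalities}

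\noindent In this section $d=2$, all solutions solve \eqref{cent}, and $f_0$ is a fixed bounded probability density.

\subsection{Distribution functions}
For $\xi\in C(\T)$, let $X^\xi_t:\R\to\R$ solve
\[
\dot X_t=b\big[(X_t)_\#f_0\big]\circ X_t,\qquad X_0=\mathrm{id}+\xi .
\]
Then $\mu^\xi_t=(X^\xi_t)_\#f_0$ is the solution with initial datum $(\mathrm{id}+\xi)_\#f_0$. The equation for $X_t$ is an ordinary differential equation in $\mathrm{id}+C(\T)$, whose right-hand side is $C^1$ with bounded derivative. Hence $X_t^\xi$ is differentiable in $\xi$, and its derivative is an invertible operator on $C(\T)$.

From now on $\xi\in C^1(\T)$ and $\|\xi'\|_\infty\le\frac34$. Then $X_t^\xi$ is an increasing diffeomorphism, and the initial density is at most $4\|f_0\|_\infty$. Define the Lipschitz function $F_t$ by
\[
F_t(X_t(\theta))=\int_0^\theta f_0 .
\]
Its derivative in $x$ is the density of $\mu_t$, and it is constant along characteristics.

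Consider two such solutions $\mu_t$ and $\tilde\mu_t$, with fields $b$ and $\tilde b$. The difference $D=F-\tilde F$ is periodic, and almost everywhere
\begin{equation}\label{D}
\partial_xD=f_t-\tilde f_t,\qquad\partial_tD+b\,\partial_xD=-(b-\tilde b)\tilde f_t .
\end{equation}
We have $D(x)=\int_\R(1_{X(\theta)\le x}-1_{\tilde X(\theta)\le x})f_0(\theta)\,d\theta$, and for fixed $x$ the integrand does not change sign. By Fubini's theorem, for continuous $\psi\ge0$ on $\T$,
\begin{equation}\label{lag}
\int_\T\psi D=-\int_\T\Big(\int_{\tilde X(\theta)}^{X(\theta)}\psi\Big)f_0\,d\theta,\qquad
\int_\T\psi|D|=\int_\T\Big|\int_{\tilde X(\theta)}^{X(\theta)}\psi\Big|f_0\,d\theta .
\end{equation}
In particular, $\int_\T D$ is constant in time by \eqref{bprop}. The oscillation of $D$ is at most $1$, so $D$ is bounded uniformly in time.

\subsection{Derivation of the system}
Let $\mathcal S$ be the set of equilibria $\nu=\sum_{i=1}^nm_i\delta_{x_i}$ with $n\ge2$ distinct atoms and $b_\nu'(x_i)\le0$ for all $i$. Fix $\nu\in\mathcal S$, with $Z,Z_+,U,U'$ as in Section 4.2. Let $r\in(0,1)$ be a small parameter. In this subsection, constants $C$ depend on $\nu$ but not on $r$.

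Let $8\gamma$ be the smallest positive eigenvalue of $B$, which exists by Corollary \ref{spec}. Split $\R^n=E^+\oplus E^-$ into the sums of the generalized eigenspaces with positive and with nonpositive eigenvalues. Choose an inner product for which the splitting is orthogonal and
\begin{equation}\label{adapt}
\langle Bu,u\rangle\ge7\gamma|u|^2\ \text{ on }E^+,\qquad\langle Bu,u\rangle\le\gamma|u|^2\ \text{ on }E^- .
\end{equation}
We next build a weight. Let $\varrho(x)=\dist(x,\supp\nu)$ and
\[
w=(\varrho+r)\,e^{-AV[\nu]} .
\]

\begin{lemma}\label{weight}
There is $A>0$, independent of $r$, such that for all small $r$ and all $\mu$ with $W_1(\mu,\nu)<r^2$,
\[
\big(b[\mu]\,w\big)'\le\gamma w+C\,1_U\quad\text{almost everywhere.}
\]
\end{lemma}

\begin{proof}
We have
\[
\frac{(b_\nu w)'}{w}\le h-A\,b_\nu V[\nu]',\qquad h=b_\nu'+\frac{(b_\nu\varrho')_+}{\varrho}.
\]
The function $h$ does not depend on $r$, and it is bounded because $|b_\nu|\le C\varrho$.

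We claim that $\limsup_{x\to z}h\le0$ for every $z\in Z\setminus Z_+$. At an atom $x_i$, the quotient $b_\nu\varrho'/\varrho=b_\nu(x)/(x-x_i)$ tends to $b_\nu'(x_i)\le0$. At any other zero, it tends to $0$. This proves the claim.

The continuous function $b_\nu V[\nu]'$ is nonnegative, and positive outside $Z$. So for large $A$ we have $(b_\nu w)'\le\frac\gamma2w$ outside $U$. Replacing $b_\nu$ by $b[\mu]$ produces an error at most $Cr^2(w+|w'|)\le Crw$. On $U$, we simply use $w+|w'|\le C$.
\end{proof}

\noindent Fix this $A$. Let $\chi_i\ge0$ be smooth, equal to $1$ near $x_i$ and equal to $0$ near the other atoms. Define
\[
u_i=-\frac1{m_i}\int_\T\chi_iD,\qquad R=\int_\T w|D|,\qquad S=\max_U|D|,
\]
with $S=0$ if $U$ is empty. These functions are locally Lipschitz in time. We say that a solution is \emph{trapped} on a time interval if, throughout that interval,
\[
W_1(\mu_t,\nu)<r^2\qquad\text{and}\qquad\|f_t\|_{L^\infty(U')}\le r^2 .
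\]

\begin{proposition}\label{system}
For small $r$, inequalities \eqref{sysu}--\eqref{sysS} hold almost everywhere on any interval on which both solutions are trapped.
\end{proposition}

\begin{proof}
\step{1}{The difference of the fields.}
For $\psi\in C^1(\T)$, the function $\psi-\sum_i\psi(x_i)\chi_i$ vanishes on $\supp\nu$. Since $\varrho+r\le Cw$, we get
\begin{equation}\label{test}
\Big|\int\psi D+\sum_im_i\psi(x_i)u_i\Big|\le C\|\psi\|_{C^1}R,\qquad r\int|D|\le CR .
\end{equation}
Integrate by parts in \eqref{flat}. Along the segment from $\tilde\mu$ to $\mu$, the kernel $\partial_yK$ differs from $\partial_yK[\nu]$ by at most $Cr^2$. By \eqref{test}, uniformly in $x$,
\begin{equation}\label{db}
(b-\tilde b)(x)=\sum_jm_j\,\partial_yK[\nu](x,x_j)\,u_j+O(R).
\end{equation}
In particular, $\|b-\tilde b\|_\infty\le C(|u|+R)$.

\step{2}{Proof of \eqref{sysu}.}
By \eqref{D},
\[
m_i\dot u_i=-\int(\chi_ib)'D+\int\chi_i(b-\tilde b)\,d\tilde\mu_t .
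\]
We have $(\chi_ib)'=(\chi_ib_\nu)'+O(r^2)$ and $(\chi_ib_\nu)'(x_j)=b_\nu'(x_i)\delta_{ij}$. So by \eqref{test} the first term is $m_ib_\nu'(x_i)u_i+O(R)$. By \eqref{db} and $W_1(\tilde\mu_t,\nu)<r^2$, the second term is
\[
m_i\sum_jm_j\,\partial_yK[\nu](x_i,x_j)\,u_j+O(R+r^2|u|).
\]
Comparing with \eqref{B} gives \eqref{sysu}.

\step{3}{Proof of \eqref{sysR}.}
From \eqref{D} we get $\partial_t|D|+b\,\partial_x|D|\le|b-\tilde b|\tilde f_t$. Hence
\[
\dot R\le\int(bw)'|D|+\|b-\tilde b\|_\infty\int w\,d\tilde\mu_t .
\]
By Lemma \ref{weight}, the first term is at most $\gamma R+CS$. Also $\int w\,d\tilde\mu_t\le\int w\,d\nu+Cr^2\le Cr$. This proves \eqref{sysR}.

\step{4}{Proof of \eqref{sysS}.}
Take a point of $U$ at time $t$ and follow the characteristic of $b$ backward. By Lemma \ref{slide}, it stays in $U$. The function $F$ is constant along it. The function $\tilde F$ is constant along the characteristics of $\tilde b$, and it is $r^2$-Lipschitz in $x$ on each arc of $U'$. So along our characteristic, $\tilde F$ varies at rate at most $r^2\|b-\tilde b\|_\infty$. For $s<t$ we conclude that
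\[
S(t)\le S(s)+r^2\int_s^t\|b-\tilde b\|_\infty\,d\tau .
\]
Together with Step 1, this gives \eqref{sysS}.
\end{proof}

\noindent Write $u=u^++u^-$ with $u^\pm\in E^\pm$, and set
\[
P=|u^+|,\qquad Q=|u^-|+r^{-1/2}R+r^{-1}S .
\]

\begin{lemma}[\textbf{Invariant cone}]\label{cone}
For small $r$, the following hold for two solutions trapped on an interval with initial time $T_1$.
\begin{enumerate}
\item If $P(T_1)>Q(T_1)$, then $P(t)\ge e^{5\gamma(t-T_1)}P(T_1)$ on that interval.
\item If the interval is $[T_1,\infty)$, then $\|D_t\|_1\le C_re^{3\gamma(t-T_1)}\|D_{T_1}\|_\infty$ for all $t\ge T_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $R\le\sqrt r\,Q$ and $S\le rQ$. Proposition \ref{system} and \eqref{adapt} give
\[
\dot P\ge7\gamma P-C\sqrt r\,(P+Q),\qquad\dot Q\le\gamma Q+C\sqrt r\,(P+Q).
\]
Take $r$ so that $C\sqrt r\le\gamma$. Then $\frac d{dt}(P-Q)\ge5\gamma P-3\gamma Q\ge3\gamma(P-Q)$, so the condition $P>Q$ persists. While it holds, $\dot P\ge5\gamma P$. This proves (1).

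In case (2), $P$ is bounded because $D$ is. Applying (1) from any initial time shows that $P\le Q$ throughout. Then $\dot Q\le3\gamma Q$, and we conclude from $C_r^{-1}\|D\|_1\le Q\le C_r\|D\|_\infty$.
\end{proof}

\subsection{The exceptional set is null}
Let $\mathcal K$ be the set of all functions of the form \eqref{xi}. It is a compact product of intervals, and it carries the product probability.

\begin{proposition}\label{null}
For every $\nu\in\mathcal S$ there is $r>0$ such that, for every $T\ge0$, the closed set
\[
\mathcal B=\big\{\xi\in\mathcal K:\ W_1(\mu^\xi_t,\nu)\le r^2/2\ \text{ for all }t\ge T\big\}
\]
has probability zero.
\end{proposition}

\begin{proof}
Take $r$ small enough for Lemmas \ref{slide} and \ref{cone}. One more restriction, depending only on $\nu$, appears in Step 2. By \eqref{decay} there is $T_1\ge T$ with the following property: if $\|\xi'\|_\infty\le\frac34$ and $W_1(\mu^\xi_t,\nu)<r^2$ on $[T,T_2]$, with $T_2>T_1$, then $\mu^\xi_t$ is trapped on $[T_1,T_2]$.

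Fix $\xi\in\mathcal B$, and let $Y_t$ be the derivative of $X_t^\xi$ with respect to $\xi$. Let $\mathcal Z$ be the vector space of those $\zeta\in C(\T)$ for which
\[
\sup_{t\ge T_1}e^{-3\gamma t}\int_\T|Y_t\zeta|\,f_0<\infty .
\]
It contains the constants, by rotation invariance. Below we compare $\mu=\mu^{\xi+s\zeta}$ with $\tilde\mu=\mu^\xi$. By \eqref{lag}, for fixed $t$,
\begin{equation}\label{lim}
\lim_{s\to0}\frac{\|D_t\|_1}{|s|}=\int_\T|Y_t\zeta|\,f_0 .
\end{equation}

\step{1}{If $\xi+s\zeta\in\mathcal B$ for a sequence of nonzero $s\to0$, then $\zeta\in\mathcal Z$.}
Both solutions are trapped on $[T_1,\infty)$. Since $\tilde F_{T_1}$ is Lipschitz, $\|D_{T_1}\|_\infty\le C\|X_{T_1}-\tilde X_{T_1}\|_\infty\le C|s|$. Now apply Lemma \ref{cone}(2) and \eqref{lim}.

\step{2}{Some trigonometric polynomial is not in $\mathcal Z$.}
Let $\bar u\in E^+$ be a unit vector and $g=\sum_i\bar u_i\chi_i$. The operator $Y_{T_1}$ is invertible on $C(\T)$. So there is a trigonometric polynomial $\zeta$ such that
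\[
\|Y_{T_1}\zeta-g\circ X^\xi_{T_1}\|_\infty\le r .
\]
We evaluate at time $T_1$ and let $s\downarrow0$. By \eqref{lag} and $W_1(\mu^\xi_{T_1},\nu)<r^2$,
\[
\frac{u_i}s\to\frac1{m_i}\int\chi_i(X^\xi_{T_1})\,Y_{T_1}\zeta\;f_0=\bar u_i+O(r),\qquad
\frac Rs\to\int w(X^\xi_{T_1})\,|Y_{T_1}\zeta|\,f_0\le Cr .
\]
Moreover $|D(X(\theta))|=|\tilde F(\tilde X(\theta))-\tilde F(X(\theta))|$, and $\tilde F$ is $r^2$-Lipschitz on the arcs of $U'$. Hence $\limsup S/s\le Cr^2$. The constants in these three estimates depend only on $\nu$.

Thus, for small $s>0$, we have $P\ge(1-Cr)s$ and $Q\le C\sqrt r\,s$. If $r$ is small enough, then $P\ge s/2>Q$ at time $T_1$.

Now fix $t>T_1$. By continuous dependence, $\mu^{\xi+s\zeta}$ is trapped on $[T_1,t]$ for all small $s$. Lemma \ref{cone}(1), the bound $P\le C\|D\|_1$ and \eqref{lim} give
\[
\int_\T|Y_t\zeta|\,f_0\ge c\,e^{5\gamma(t-T_1)},
\]
with $c>0$ independent of $t$. So $\zeta\notin\mathcal Z$.

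\step{3}{Conclusion.}
Since $\mathcal Z$ is a vector space containing the constants, one of the functions $\cos kx$, $\sin kx$, $k\ge1$, is not in $\mathcal Z$. For each such function $\zeta$, let $\mathcal B_\zeta$ be the set of $\xi\in\mathcal B$ for which $0$ is isolated in $\{s:\xi+s\zeta\in\mathcal B\}$. By Step 1, the countably many sets $\mathcal B_\zeta$ cover $\mathcal B$.

Each $\mathcal B_\zeta$ is Borel. Indeed, its complement in $\mathcal B$ is the intersection over $j\ge1$ of the $\sigma$-compact sets
\[
\{\xi\in\mathcal B:\ \xi+s\zeta\in\mathcal B\text{ for some }0<|s|\le1/j\}.
\]
Every line in the direction $\zeta$ meets $\mathcal B_\zeta$ in a discrete, hence countable, set. By Fubini's theorem, $\mathcal B_\zeta$ is null.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\step{1}{Almost sure convergence.}
The measure $(\mathrm{id}+\xi)_\#f_0$ is uniform only if $\theta+\xi(\theta)-2\pi\int_0^\theta f_0$ is constant. This happens for at most one $\xi\in\mathcal K$. For every other $\xi$, Theorem \ref{conv} and Lemma \ref{slide} show that $\mu^\xi_t$ converges to a Dirac mass or to an element of $\mathcal S$.

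With $r=r(\nu)$ from Proposition \ref{null}, the open $W_1$-balls with center $\nu\in\mathcal S$ and radius $r^2/2$ cover $\mathcal S$. By separability, countably many of them suffice. If the limit of $\mu^\xi_t$ lies in $\mathcal S$, then $\xi$ belongs to the set $\mathcal B$ associated with one of these balls and some integer $T$. This event has probability zero.

Hence $\E(\mu^\xi_t)\to0$ almost surely. The corresponding solution of \eqref{SA} has the same energy. Proposition \ref{local}, with $d=2$ and $p=\infty$, gives assertion (1).

\step{2}{Openness and density.}
By \eqref{dob}, the set
\begin{equation}\label{good}
\mathcal U=\{\mu_0:\ \E(\mu_t)<\E_*\text{ for some }t\ge0\}
\end{equation}
is open for $W_1$. By Proposition \ref{local}, a density in $L^p$, $p>1$, converges exponentially to a Dirac mass if and only if it lies in $\mathcal U$. This proves openness.

Smooth probability densities are dense in each of the spaces in (2). Given one of them, apply (1) with $\varepsilon_k=\delta2^{-k}$, $0<\delta\le\frac18$. As $\delta\to0$, the deformed densities converge to it in $C^\infty$, uniformly in the coefficients $a_k,b_k$. This proves density. \qed

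\section{Wasserstein stability and applications to the token system}

\subsection{Proof of Corollary \ref{cor-particles}}
Let $\mu_t$ be the solution of \eqref{SA} with datum $f_0$. The energy is Lipschitz for $W_1$, so $\E(\mu_t)\le Ce^{-\lambda t}$ for some $\lambda>0$.

By the Dvoretzky--Kiefer--Wolfowitz inequality \cite{Ma}, the distribution functions of $\mu_0^N$ and $\mu_0$ on $[0,2\pi)$ differ by at most $N^{-1/4}$ with probability at least $1-2e^{-2\sqrt N}$. On this event, $W_1(\mu^N_0,\mu_0)\le2\pi N^{-1/4}$. Put
\[
t_N=\frac{\log N}{4(L+\lambda)} .
\]
For $t\le t_N$, \eqref{dob} gives
\[
\E(\mu^N_t)\le Ce^{-\lambda t}+Ce^{Lt}N^{-1/4}\le Ce^{-\lambda t}.
\]
For $t\ge t_N$, \eqref{diss} gives $\E(\mu^N_t)\le\E(\mu^N_{t_N})\le CN^{-c}$, with $c=\lambda/(4(L+\lambda))$. Since $\E(\mu^N_t)$ is comparable to the mean squared distance between tokens, the result follows. \qed

\subsection{Higher dimensions}
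For $d\ge3$, $\beta>0$, $\kappa\in\{0,1\}$ and any $N$, the solution of \eqref{particles} converges to a single point for Lebesgue almost every initial configuration; see \cite{GLPR} and \cite{MTG,CRMB}. Proposition \ref{local} transfers this to densities, in a weaker sense than Theorem \ref{main}.

\begin{corollary}\label{cor-weak}
Let $d\ge3$ and $\beta>0$. There is a set of probability measures on $\Sp$, open and dense for $W_1$, such that each of its elements with a density in some $L^p$, $p>1$, converges exponentially to a Dirac mass under \eqref{SA}.
\end{corollary}

\begin{proof}
The set $\mathcal U$ in \eqref{good} is open. By the result just quoted, it contains almost every empirical measure of $N$ points, for every $N$. It is therefore dense, and Proposition \ref{local} applies.
\end{proof}

\end{document}
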